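\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title{On the degree of canonical varieties with given geometric genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\begin{abstract}
For surfaces and for Gorenstein minimal 3-folds, the geometric genus bounds the degree of a birational canonical image. We show that these are the exact limits of such a bound. Each of the following classes has unbounded degree:

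1) smooth 3-folds embedded in $\PP^{83}$ by their canonical maps;

2) smooth 4-folds with ample canonical class, $p_g=24$ and birational canonical map;

3) for every $n\ge 3$, hypersurfaces in $\PP^{n+1}$ that are birational canonical images of $n$-folds with $h^{i,0}=0$ for $0<i<n$.
\end{abstract}
\maketitle

\section{\bf Introduction}

Varieties are complex and projective unless stated otherwise.

Call a variety $X$ of general type {\it canonical} if $\Phi_{|K_X|}$ is birational onto its image in $\PP^{p_g(X)-1}$, and let $\delta(X)$ be the degree of that image. A problem going back to Enriques asks how large $\delta(X)$ can be when $p_g(X)$ is given; see \cite{BC08} and \cite[Question 1.2]{Cat}. For a minimal surface, the Miyaoka--Yau inequality gives $\delta\le K^2\le 9(p_g+1)$. For a Gorenstein minimal 3-fold, Miyaoka's inequality \cite{Mi} and the inequality $\chi(\omega_X)\le 2p_g(X)$ (see \cite{Ha} and \cite[Proposition 2.1]{CH}) give
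\begin{equation}\label{MY}
\delta(X)\le K_X^3\le 72\chi(\omega_X)\le 144\,p_g(X).
\end{equation}
The same inequalities bound the generic degree and the fibers of the canonical map in these two cases \cite{Be,Ha,CH}.

This note determines in which dimensions $p_g$ bounds $\delta$. The first result says that, without the Gorenstein hypothesis, there is no bound in dimension three even when the canonical map is an embedding.

\begin{thm}\label{emb}
For every $k\ge1$ there is a smooth 3-fold $X$ with $p_g(X)=84$ whose canonical map is a closed embedding $X\hookrightarrow\PP^{83}$ of degree $1080k^2+2592$. The fixed part of $|K_X|$ is a disjoint union of planes, and the canonical model of $X$ has only singular points of type $\frac12(1,1,1)$.
\end{thm}

In dimension four, it does not help to require that the canonical model be smooth.

\begin{thm}\label{ample}
There are smooth canonical 4-folds $X$ with $K_X$ ample and $p_g(X)=24$ for which $K_X^4$ and $\delta(X)$ are arbitrarily large.
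\end{thm}

Multiplying these examples by powers of a smooth plane quartic, and using the bounds recalled above, one obtains a complete answer.

\begin{cor}
Fix $n\ge1$.

(1) The degree of a canonical $n$-fold is bounded by a function of $p_g$ if and only if $n\le2$.

(2) The degree of a Gorenstein minimal canonical $n$-fold is bounded by a function of $p_g$ if and only if $n\le3$. The same holds for smooth canonical $n$-folds with ample canonical class.
\end{cor}

Enriques' original problem concerns surfaces in $\PP^3$, that is, the smallest geometric genus that a canonical variety can have. Unboundedness already occurs at this value.

\begin{thm}\label{hyp}
For every $n\ge3$ there are smooth $n$-folds $X$ with
$$p_g(X)=n+2,\qquad h^{i,0}(X)=0\quad(0<i<n),$$
whose canonical maps are birational onto hypersurfaces of arbitrarily large degree in $\PP^{n+1}$.
\end{thm}

\begin{rem}
1) The closest earlier results are due to Hacon \cite{Ha}, who showed that the generic degree of the canonical map of a non-Gorenstein 3-fold is unbounded, and to M.~Chen and Z.~Jiang \cite{CJ}, who showed the same for the invariants of canonical fibers in every dimension $n\ge3$. Those theorems measure what the canonical map loses. Here the map is birational and it is the image that is unbounded. For recent bounds in the Gorenstein case, see \cite{DH}.

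2) All three constructions use a Galois cover whose relevant canonical forms come from intermediate quotients. We keep each of these quotients fixed up to birational equivalence and change the way they are fitted together. The 3-folds of Theorem \ref{emb} are base changes of the Ein--Lazarsfeld 3-fold \cite{EL}. Related uses of symmetry to produce constant Hodge structures appear in \cite{CPT,BCsym}.

3) In all our examples $|K_X|$ has base points. We do not settle the base point free case in dimension $n\ge4$; see Section \ref{last}.
\end{rem}

\section{\bf Proof of Theorem \ref{emb}}

We often use the following standard fact: if a finite group $G$ acts on a smooth variety $Y$, the holomorphic $i$-forms on a smooth model of $Y/G$ are the $G$-invariant holomorphic $i$-forms on $Y$.

\begin{setup}\label{notation}{\bf Notation.}
Let $E$ be the elliptic curve $v^2=u^3+1$ and $T$ the smooth plane quartic $w^4=u^3+1$. Thus $\omega_T$ is very ample and $h^0(\omega_T)=3$. Setting $v=w^2$ gives a double cover $T\to E$. Its composition with multiplication by $k$ is a morphism
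$$\phi:T\longrightarrow E\quad\text{of degree } d=2k^2 .$$
\end{setup}

\begin{setup}\label{constr}{\bf The construction.}
Fix a line bundle $L$ of degree $3$ on $E$ and a section $b\in H^0(L^2)$ whose divisor $B$ consists of six distinct points. Let $C\to E$ be the double cover $y^2=b$, with involution $\iota$. Choose $a\in E$ such that $\phi+a$ is unramified over the finite set $B+B+B$, and put
$$P=\{(t,z_1,z_2,z_3)\in T\times E^3\mid z_1+z_2+z_3=\phi(t)+a\}.$$
The key property is that, for each pair $i\ne j$,
\begin{equation}\label{key}
(t,z_i,z_j):P\longrightarrow T\times E\times E\quad\text{is an isomorphism.}
\end{equation}
Write $L_i,b_i,B_i$ for the pullbacks of $L,b,B$ by $z_i$. We omit other pullback symbols, so that $\omega_P=\omega_T$. By the choice of $a$, the divisor $B_1+B_2+B_3$ has simple normal crossings and $6^3d=216d$ triple points.

Let $Y\subset T\times C^3$ be the preimage of $P$. It is the smooth $\Z_2^3$-cover of $P$ given by $y_i^2=b_i$. It is connected, since there is only one point over a triple point. Its canonical bundle $\omega_T\otimes L_1\otimes L_2\otimes L_3$ is the restriction of $\omega_{T\times C^3}$, hence is ample.

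The involution $\sigma=(1,\iota,\iota,\iota)$ fixes exactly the $216d$ points $y_1=y_2=y_3=0$ of $Y$, at which the $y_i$ are local coordinates. Let $\pi:\widetilde Y\to Y$ be the blow-up of these points, with exceptional divisor $F$. Define
$$X=\widetilde Y/\sigma .$$
This is a smooth 3-fold. Its canonical model $Y/\sigma$ has $216d$ singular points, all of type $\frac12(1,1,1)$.
\end{setup}

\begin{lem}\label{forms}
One has $p_g(X)=84$. As a space of sections of $\omega_Y$, $H^0(K_X)$ is spanned by
$$y_3\,\kappa s_1s_2,\qquad y_1\,\kappa s_2s_3,\qquad y_2\,\kappa s_1s_3,\qquad y_1y_2y_3\,\kappa,$$
where $\kappa\in H^0(\omega_T)$ and $s_i\in z_i^*H^0(E,L)$.
\end{lem}
\begin{proof}
For $I\subset\{1,2,3\}$ put $L_I=\bigotimes_{i\in I}L_i$ and $y_I=\prod_{i\in I}y_i$. The decomposition of the 3-forms on $Y$ into eigenspaces is
$$H^0(\omega_Y)=\bigoplus_I\ y_I^{-1}\,H^0(P,\omega_P\otimes L_I),$$
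and $\sigma$ acts on the $I$-th summand by $(-1)^{|I|}$. The summand with $I=\emptyset$ has dimension $3$. By (\ref{key}) and the K\"unneth formula, each summand with $|I|=2$ is $H^0(\omega_T)\otimes H^0(L)^{\otimes2}$, of dimension $27$. Finally, the identification $\omega_Y=\omega_T\otimes L_1\otimes L_2\otimes L_3$ is multiplication by $y_1y_2y_3$.
\end{proof}

\begin{prop}\label{closed}
The canonical map of $X$ is a closed embedding.
\end{prop}
\begin{proof}
Let $U_i\subset X$ be the image of the open subset of $\widetilde Y$ on which $y_i$ generates the ideal $(y_1,y_2,y_3)$. These three sets cover $X$. Over an affine open set $\Spec A\subset P$ that trivializes the $L_i$, the third chart of the blow-up has coordinate ring $A[y_3,u_1,u_2]$, where $u_i=y_i/y_3$. Since $y_3^2\in A$, taking invariants shows that over $\Spec A$
\begin{equation}\label{chart}
U_3=\Spec A[u_1,u_2].
\end{equation}
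After division by $y_3$, the sections of Lemma \ref{forms} become
$$\kappa s_1s_2,\qquad u_1\kappa s_2s_3,\qquad u_2\kappa s_1s_3,\qquad u_1u_2b_3\kappa .$$
They are regular on $U_3$, and those of the first kind have no common zero there. Those of the second kind vanish simultaneously exactly on $U_3\setminus U_1$, and those of the third kind exactly on $U_3\setminus U_2$. By symmetry, $\Phi=\Phi_{|K_X|}$ is a morphism and each $U_i$ is the preimage of an open subset of $\PP^{83}$.

Suppose that $\Phi$ maps a subscheme $Z$ of length two to a reduced point. We may assume $Z\subset U_3$. By (\ref{key}), the sections $\kappa s_1s_2$ embed $P$, so $Z$ maps to a reduced point of $P$. Choose $\kappa,s_1,s_2,s_3$ nonzero at that point. The ratios $u_1s_3/s_1$ and $u_2s_3/s_2$ are constant on $Z$, and hence so are $u_1$ and $u_2$. This contradicts (\ref{chart}).
\end{proof}

\begin{setup}{\bf Proof of Theorem \ref{emb}.}
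It remains to find the degree and the fixed part. On $P$ the classes $K_T,L_1,L_2,L_3$ have square zero. Moreover $K_TL_iL_j=36$ for $i\neq j$, and $L_1L_2L_3=27d$. Therefore
$$K_Y^3=8(K_T+L_1+L_2+L_3)^3=48(108+27d).$$
Let $H$ be the hyperplane class of $X$ and $\rho:\widetilde Y\to X$ the quotient map. By Lemma \ref{forms}, the base ideal of $H^0(K_X)$ on $Y$ is $(y_1,y_2,y_3)$. So $\rho^*H=\pi^*K_Y-F$, and
$$H^3=\tfrac12(K_Y^3-216d)=2592+540d=2592+1080k^2 .$$
Also $\rho^*K_X=K_{\widetilde Y}-F=\pi^*K_Y+F=\rho^*H+2F$. Thus the fixed part of $|K_X|$ is the reduced divisor $\rho(F)$. Its components are disjoint copies of $\PP^2$, on which $H$ restricts to $\OO(1)$. \qed
\end{setup}

\section{\bf Fourfolds with ample canonical class}

The 4-folds of Theorem \ref{ample} are free quotients $(Y\times W)/\Z_3$ of products of two surfaces. The surface $Y$ has unbounded geometric genus, but all the growth is in its invariant 2-forms. The surface $W$ is fixed and has no invariant 2-forms. Put $\varepsilon=e^{2\pi i/3}$.

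\begin{setup}\label{Y}{\bf The surface $Y$.}
Let $D$ be the genus two curve $v^2=x^6+1$. It maps onto $E$, so there is a nonconstant homomorphism $j:E\to\Pic^0(D)$. For a general $a\in\Pic^3(D)$, put $\psi(t)=a+j(\phi(t))$ and
$$Y=\{(t,p_1,p_2,p_3)\in T\times D^3\mid [p_1+p_2+p_3]=\psi(t)\}.$$
This is a general fiber of a surjective morphism $T\times D^3\to\Pic^3(D)$. So $Y$ is a smooth surface, and $K_Y=K_{T\times D^3}|_Y$ is ample.

The group $S_3$ acts on $Y$. Since $\Sym^3D\to\Pic^3(D)$ is a $\PP^1$-bundle, $Y/S_3$ is a $\PP^1$-bundle over $T$. The curve $\{[3p]\mid p\in D\}$ is ample, so it meets $\psi(T)$. Thus $S_3$ has a fixed point on $Y$, and it follows that $Y$ is connected. The projection $Y\to D^3$ is finite of degree at least $d$ onto its image, whence
\begin{equation}\label{KY}
K_Y^2\ge (K_{D^3}|_Y)^2\ge d .
\end{equation}
Let $\tau(t,p_1,p_2,p_3)=(t,p_2,p_3,p_1)$, and let $V_\pm\subset H^0(K_Y)$ be the eigenspace of $\tau^*$ with eigenvalue $\varepsilon^{\pm1}$.
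\end{setup}

\begin{lem}\label{V}
Each of $V_\pm$ has dimension $6$ and is spanned by the forms
$$\kappa\wedge\sum_{i=1}^3\varepsilon^{\mp i}p_i^*\alpha,\qquad \kappa\in H^0(K_T),\ \alpha\in H^0(K_D).$$
\end{lem}
\begin{proof}
The trivial representation of $S_3$ does not occur in $H^0(K_Y)$, because $Y/S_3$ is ruled. A general class of degree two on $D$ contains a unique effective divisor, so $(t,p_1)$ maps $Y/\langle(23)\rangle$ birationally onto $T\times D$. The $(23)$-invariant forms are therefore the six-dimensional space spanned by the $\kappa\wedge p_1^*\alpha$. Hence the two-dimensional irreducible representation has multiplicity six. In that representation, the $(23)$-invariant line projects isomorphically onto each eigenline of $\tau$.
\end{proof}

\begin{lem}\label{sep}
The product of the rational maps defined by $V_+$ and $V_-$ maps $Y/\tau$ birationally onto its image.
\end{lem}
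\begin{proof}
Either map determines $t$, since $K_T$ is very ample. Fix a general $t$ and put $M=\psi(t)$. As $\psi(T)$ is an elliptic curve, it is not contained in the genus two curve $\{[K_D+p]\mid p\in D\}$. So $|M|$ is a base point free pencil. We may also assume $2M\not\sim3K_D$.

{\bf Step 1.} Let $x:D\to\PP^1$ be the canonical map, and consider
$$c:|M|\longrightarrow\Sym^3\PP^1=\PP^3,\qquad c(\Delta)=x_*\Delta .$$
We claim that $c$ is an isomorphism onto a smooth conic. It is induced by the norm, which is quadratic, so $c^*\OO(1)=\OO(2)$. It suffices to show that $c$ is generically injective.

Otherwise a general $\Delta=p_1+p_2+p_3$ would be linearly equivalent to a different divisor, obtained by replacing one, two or three of its points by their hyperelliptic conjugates. The first case is impossible, as distinct points of $D$ are not linearly equivalent. The second gives, after renumbering, $2(M-p_3)\sim2K_D$, which holds for only finitely many $p_3$. The third gives $2M\sim3K_D$. This proves the claim. Let $\Pi$ be the plane of the conic.

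{\bf Step 2.} Let $y=(t,p_1,p_2,p_3)\in Y$ with $\Delta=\sum p_i$ reduced. The points $x(p_i)$ are distinct, since $|M|$ has no base point. Evaluating the forms $p_i^*\alpha$ on a nonzero tangent vector at $y$ to the fiber of $Y\to T$ gives vectors $v_i\in H^0(K_D)^\vee$. They represent the points $x(p_i)$, and $v_1+v_2+v_3=0$ by Abel's theorem. Hence there is a linear automorphism of order three that permutes $v_1,v_2,v_3$ cyclically. Its two fixed points on $\PP^1$ are
$$u_\pm=\Big[\sum\varepsilon^{\mp i}v_i\Big].$$
By Lemma \ref{V}, the map defined by $V_\pm$ is $y\mapsto(t,u_\pm)$ followed by an embedding of $T\times\PP^1$. In a coordinate $z$ for which $u_+=0$ and $u_-=\infty$, the divisor $c(\Delta)$ has an equation $z^3=\lambda$. So $c(\Delta)$ lies on the line $\ell\subset\PP^3$ joining $3u_+$ and $3u_-$.

{\bf Step 3.} Suppose that $y'$, with reduced divisor $\Delta'$, has the same image as $y$. If $\Delta'\ne\Delta$, then $\ell$ contains two points of the conic, so $\ell\subset\Pi$. But $\Pi$ meets the twisted cubic $\{3u\mid u\in\PP^1\}$ in a finite set. There are thus finitely many such lines $\ell$, and finitely many such $\Delta$.

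For general $y$ it follows that $\Delta'=\Delta$, so $y'$ is in the $S_3$-orbit of $y$. A transposition interchanges the distinct points $u_+$ and $u_-$. Hence $y'$ is in the $\tau$-orbit of $y$.
\end{proof}

The quotient $W/\tau$ in the next proposition is a surface with $p_g=q=0$ isogenous to a product, of the kind studied in \cite{BCnew}.

\begin{prop}\label{W}
There is a smooth canonical surface $W$ with $K_W$ ample, $K_W^2=24$, and a fixed point free automorphism $\tau$ of order three such that
$$H^0(K_W)=W_+\oplus W_-,\qquad \dim W_\pm=2,$$
where $\tau^*$ acts on $W_\pm$ by $\varepsilon^{\pm1}$.
\end{prop}
\begin{proof}
Choose distinct $e_1,\dots,e_4\in\CC$. Let $r,s$ be affine coordinates on two copies of $\PP^1$, and put $R_i=r-e_i$ and $S_i=s-e_i$. Consider the smooth curves
\begin{align*}
C_1&:\quad a_1^3=R_1/R_2,\quad a_2^3=R_3/R_4,\\
C_2&:\quad b_1^3=S_1/S_2,\quad b_2^3=S_3/S_4,\quad c^3=S_1S_2/(S_3S_4).
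\end{align*}
They are Galois covers of $\PP^1$ with groups $\Z_3^2$ and $\Z_3^3$, of genus $4$ and $10$. The elements with fixed points are the multiples of $(1,0),(0,1)$ on $C_1$, and the multiples of $(\pm1,0,1),(0,\pm1,1)$ on $C_2$.

Let $(i,j,l)\in G=\Z_3^3$ act on $C_1$ by $(i,j)$ and on $C_2$ by $(-i-j,-i+j,l)$. If it has a fixed point on $C_1\times C_2$, then $ij=0$ and $i=\pm j$. So $i=j=0$, and then $l=0$. Thus $G$ acts freely. Let $\Gamma=\{l=0\}$, let $W=(C_1\times C_2)/\Gamma$, and let $\tau$ be induced by $(0,0,1)$.

Then $K_W$ is ample, $K_W^2=24$, $\chi(\OO_W)=3$ and $\chi(\OO_{W/\tau})=1$. The curves $C_1/\Gamma$ and $C_2/G$ are rational, while $C_2/\Gamma$ has genus two. So $q(W)=2$ and $q(W/\tau)=0$, which gives $p_g(W)=4$ and $p_g(W/\tau)=0$.

The function field of $W$ is $\CC(r,s,f,g,c)$, where $f=a_1a_2b_1$ and $g=a_1a_2^{-1}b_2$. Put
\begin{align*}
\theta_1&=\frac{f\,dr\wedge ds}{c\,R_1R_3S_3S_4},&
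\theta_2&=\frac{dr\wedge ds}{fc\,R_2R_4S_3S_4},\\
\theta_3&=\frac{gc\,dr\wedge ds}{R_1R_4S_1S_2},&
\theta_4&=\frac{c\,dr\wedge ds}{g\,R_2R_3S_1S_2}.
\end{align*}
A direct computation gives $\theta_i^3=\mu_i\,(dr\wedge ds)^3/\prod_j(R_jS_j)^2$, where
$$(\mu_1,\mu_2,\mu_3,\mu_4)=(R_2R_4S_1^2,\ R_1R_3S_2^2,\ R_2R_3S_3^2,\ R_1R_4S_4^2).$$
These tricanonical forms are regular along the lines at infinity. They have at most double poles along the branch lines, where the ramification index is three. So the $\theta_i$ are holomorphic. Hence $W_-=\langle\theta_1,\theta_2\rangle$ and $W_+=\langle\theta_3,\theta_4\rangle$.

At a point of $\PP^1\times\PP^1$, at most one $R_i$ and at most one $S_j$ vanish. Each $R_i$ divides exactly two of the four forms $\mu_1,\dots,\mu_4$, and each $S_j$ divides exactly one. These forms of bidegree $(2,2)$ therefore define a finite morphism $\mu:\PP^1\times\PP^1\to\PP^3$.

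Consider $o=(r_0,e_1)$ with $r_0$ general. Only the first coordinate of $\mu(o)$ vanishes. So any point of the same fiber has $s=e_1$, and then $\mu_3/\mu_2$ determines $r=r_0$. The logarithmic derivatives of $(\mu_3/\mu_2,\mu_4/\mu_2)$ with respect to $r$ and $s$ are
$$\Big(\frac{e_2-e_1}{R_1R_2},\ \frac{e_4-e_3}{R_3R_4}\Big)
\quad\text{and}\quad
2\Big(\frac1{S_3}-\frac1{S_2},\ \frac1{S_4}-\frac1{S_2}\Big).$$
At $o$ the second vector is nonzero and independent of $r_0$, while the direction of the first varies with $r_0$. So $\mu$ is an immersion at $o$. A finite morphism with a fiber consisting of one reduced point is birational onto its image.

Thus the field generated by the ratios $\theta_i/\theta_j$ contains $r$ and $s$. From $\theta_1/\theta_2$ and $\theta_3/\theta_4$ it contains $f^2$ and $g^2$, and hence $f$ and $g$. From $\theta_3/\theta_1$ it then contains $c^2$, and hence $c$. So $W$ is canonical.
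\end{proof}

\begin{setup}{\bf Proof of Theorem \ref{ample}.}
Let $X=(Y\times W)/\langle(\tau,\tau)\rangle$. The action is free, so $X$ is smooth and $K_X$ is ample. Since $W$ has no invariant 2-forms,
$$H^0(K_X)=(V_+\otimes W_-)\oplus(V_-\otimes W_+),$$
and $p_g(X)=24$.

Choose $\tau$-invariant dense open subsets $Y^\circ\subset Y$ and $W^\circ\subset W$ on which the four systems $V_\pm$, $W_\pm$ have no base points. Shrink them so that the pair $(V_+,V_-)$ separates the $\tau$-orbits of $Y^\circ$ and $|K_W|$ separates the points of $W^\circ$. Suppose that $(y,w),(y',w')\in Y^\circ\times W^\circ$ have the same image under the map defined by $H^0(K_X)$. Projecting to each of the two summands shows that $y$ and $y'$ have the same images under both $V_+$ and $V_-$. After applying a power of $(\tau,\tau)$ to $(y',w')$, we may assume $y'=y$. As neither $V_+$ nor $V_-$ has a base point at $y$, the points $w$ and $w'$ now have the same canonical image. So $w=w'$, and $X$ is canonical.

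By (\ref{KY}),
$$K_X^4=\tfrac13\cdot6\,K_Y^2K_W^2=48K_Y^2\ge48d .$$
A general projection of the canonical image is a hypersurface of degree $\delta=\delta(X)$ in $\PP^5$ that is birational to $X$. The canonical class of its normalization is the pullback of $\OO(\delta-6)$ minus the conductor. Hence $K_X^4\le\delta(\delta-6)^4$, and $\delta$ tends to infinity with $d$. \qed
\end{setup}

\section{\bf Canonical hypersurfaces}

We now carry out the construction of Section 2 with the additive group in place of $E$. This gives enough freedom to reach $p_g=n+2$.

\begin{setup}\label{three}{\bf Three double covers.}
Put $m=n-2\ge1$. Let $t=(t_1,\dots,t_m)$ be affine coordinates on $\PP^m$, and let $h$ be the hyperplane class. For $i=1,2$ let $Q_i=\PP^m\times\PP^1$, with coordinate $z_i$ and hyperplane class $\zeta_i$ on the second factor. Let $Q_3$ be the blow-up of $\PP^{m+1}$, with affine coordinates $(t,z_3)$, at the point at infinity of the $z_3$-axis. Denote by $\xi$ the pullback of its hyperplane class and by $e$ the exceptional divisor. Then $Q_3$ is a $\PP^1$-bundle over $\PP^m$, with $e\sim\xi-h$ and $K_{Q_3/\PP^m}\sim-2\xi+h$.

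Choose general divisors $A_i\subset Q_i$,
$$A_1\in|4\zeta_1+nh|,\quad A_2\in|4\zeta_2+(n-2)h|,\quad A_3\in|6\xi+(n-4)h|,$$
with affine equations $a_i(t,z_i)=0$. The three systems are base point free, except that for $n=3$ the last one is $e+|5\xi|$. In that case $A_3$ is the disjoint union of $e$ and a smooth quintic. So every $A_i$ is smooth.

On $Q_{ij}=Q_i\times_{\PP^m}Q_j$ the divisor $A_i+A_j$ has simple normal crossings by Bertini's theorem, and its class is of the form $2L_{ij}$. The corresponding double cover $X_{ij}\to Q_{ij}$ has canonical singularities. One finds
$$K_{Q_{12}}+L_{12}\sim0,\qquad K_{Q_{13}}+L_{13}\sim\xi,\qquad K_{Q_{23}}+L_{23}\sim e .$$
The direct images of these line bundles on $\PP^m$ are $\OO$, $\OO\oplus\OO(1)$ and $\OO(-1)\oplus\OO$, and their higher direct images vanish. So none of them has higher cohomology.

It follows that a smooth model of $X_{ij}$ has no holomorphic forms of degree strictly between $0$ and $n$. Its canonical forms are
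$$s\,\frac{dt_1\wedge\dots\wedge dt_m\wedge dz_i\wedge dz_j}{\sqrt{a_ia_j}},$$
where $s\in\langle1,t_1,\dots,t_m,z_3\rangle$ for $X_{13}$, and $s$ is constant for $X_{12}$ and $X_{23}$.
\end{setup}

\begin{setup}{\bf Proof of Theorem \ref{hyp}.}
For a positive integer $d$ and a general $c\in\CC$, let $F_0$ be the function field of the affine hypersurface
\begin{equation}\label{rel}
z_1+z_2+z_3=t_1^d+c .
\end{equation}
As in (\ref{key}), $F_0=\CC(t,z_i,z_j)$ for every pair $i\neq j$. Let $X$ be a smooth model of
$$F=F_0(u,v),\qquad u^2=a_3/a_2,\quad v^2=a_1/a_2 .$$

{\bf Step 1. The holomorphic forms.}
The extension $F/F_0$ is Galois with group $\Z_2^2$, and its three quadratic subfields are the function fields of the $X_{ij}$. Decompose the holomorphic forms on $X$ into eigenspaces. Since $F_0$ is rational, \ref{three} gives $h^{i,0}(X)=0$ for $0<i<n$ and $p_g(X)=1+n+1$.

By (\ref{rel}), the form $dt_1\wedge\dots\wedge dt_m\wedge dz_i\wedge dz_j$ is independent of the pair $\{i,j\}$ up to sign. Hence the canonical map is
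$$(1:t_1:\dots:t_m:z_3:u:v).$$

{\bf Step 2. Birationality.}
Put $K=\CC(t,z_3)$ and $\gamma=t_1^d+c-z_3\in K$. Then $F_0=K(z_2)$, and $K(u,v)$ contains the two quartic polynomials in $z_2$
$$a_2(t,z_2)=a_3/u^2\quad\text{and}\quad a_1(t,\gamma-z_2)=v^2a_3/u^2 .$$
By the polynomial form of L\"uroth's theorem, they generate a field $K(g)$ with $g\in K[z_2]$, and both are polynomials in $g$. In particular $\deg g$ divides $4$.

If $\deg g=2$, the four roots of $a_2$ split into two pairs with equal sums. This is a proper closed condition on the coefficients of a quartic, and it fails because $a_2(0,z_2)$ is general. If $\deg g=4$, then $a_1(t,\gamma-z_2)=\lambda a_2(t,z_2)+\mu$ with $\lambda,\mu\in K$. Comparing the sums of the roots gives $\gamma\in\CC(t)$, which is false. So $\deg g=1$ and $K(u,v)=F$. Thus $X$ is canonical.

{\bf Step 3. The degree.}
Let $\mathcal F=\CC(t,z_1,z_2,z_3)(u,v)$ be the field obtained without imposing (\ref{rel}). It does not depend on $d$. It is finite over the purely transcendental field $\CC(t,z_3,u,v)$, so it is a function field in one variable over
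$$K'=\CC(t_2,\dots,t_m,z_3,u,v),$$
and $t_1$ is a nonconstant function in it. Put $w_d=z_1+z_2+z_3-t_1^d$. Comparing degrees of polar divisors gives, for large $d$,
$$N_d:=[\mathcal F:K'(w_d)]\ \ge\ d\deg(t_1)-\deg(z_1+z_2+z_3),$$
and the right side tends to infinity with $d$.

Since $X$ is birational to a general fiber of $w_d$, the rational map $(t_2,\dots,t_m,z_3,u,v):X\dashrightarrow\CC^n$ has degree $N_d$. This map is a linear projection of the canonical image. Therefore $\delta(X)\ge N_d$. \qed
\end{setup}

\section{\bf Base points}\label{last}

The varieties of Theorems \ref{emb} and \ref{ample} are obtained by base change over an elliptic curve. The next result shows that this method cannot produce examples with $|K_X|$ base point free.

\begin{prop}
Let $g:Z\to E$ be a surjective morphism from a smooth $n$-fold of general type to an elliptic curve. Let $\phi:T\to E$ be a cover of degree $d$ by a smooth curve, such that $X=Z\times_ET$ is smooth and connected. If $|K_X|$ is base point free, then $p_g(X)\ge d$.
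\end{prop}
\begin{proof}
Put $\mathcal E=g_*\omega_Z$. By flat base change, the direct image of $\omega_X$ on $T$ is $\omega_T\otimes\phi^*\mathcal E$, and the map $g^*\mathcal E\to\omega_Z$ is surjective. Riemann--Roch gives $p_g(X)\ge d\deg\mathcal E$. So it suffices to prove $\deg\mathcal E>0$.

By \cite[Theorem A]{PPS}, $\mathcal E$ is the direct sum of an ample bundle, possibly zero, and of torsion line bundles. Suppose that the ample part is zero. After pulling back by an isogeny and taking a connected component, we may assume that $\mathcal E$ is trivial. Then $|K_Z|$ is base point free.

Let $\theta$ be the pullback of a nonzero holomorphic 1-form on $E$. As $\mathcal E$ is trivial and $H^1(E,\mathcal E)\subset H^1(Z,\omega_Z)$, cup product with $\bar\theta$ is injective on $H^0(\omega_Z)$. By Serre duality and Hodge symmetry, for every nonzero $s\in H^0(\omega_Z)$ there is then an $\eta\in H^0(\Omega_Z^{n-1})$ with $\int_Zs\wedge\overline{\theta\wedge\eta}\ne0$. Hence
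$$H^0(\omega_Z)=\theta\wedge H^0(\Omega_Z^{n-1}).$$
By \cite{PS}, every holomorphic 1-form on a smooth variety of general type has a zero. A zero of $\theta$ is a base point of $|K_Z|$, a contradiction.
\end{proof}

\begin{question}
Let $n\ge4$. Is $K_X^n$ bounded in terms of $p_g(X)$ for smooth $n$-folds whose canonical bundle is ample and globally generated, or at least for those whose canonical bundle is very ample?
\end{question}

For $n=3$ the answer is yes by (\ref{MY}). Theorem \ref{emb} shows that very ampleness of the movable part of $|K_X|$ alone is not enough.

\end{document}
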